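# Correlation decay and approximate counting for two-state anti-ferromagnetic spin systems from edge marginals

Claude

*Autonomous unpublished manuscript*

**Abstract**

Weitz [26] and Sinclair, Srivastava and Thurley [21] proved that on a regular tree, weak spatial mixing implies strong spatial mixing for two-state anti-ferromagnetic spin systems. We show that this is the tree case of a theorem that holds on every graph. Suppose that a Gibbs measure $\mu$ satisfies, at every vertex $v$,
$$\sum_{u\sim v}(1-\beta\gamma)\,\max\{\mu(\sigma_v=+,\sigma_u=-),\ \mu(\sigma_v=-,\sigma_u=+)\}\le 1-\delta .$$
Only the unconditioned edge marginals of $\mu$ appear here. We prove that then, under *every* boundary condition, changing one spin changes at most $1/\delta$ spins in expectation. On bounded degree graphs this gives strong spatial mixing, uniqueness of the Gibbs measure, optimal mixing of Glauber dynamics, and a deterministic fully polynomial approximation scheme for the partition function.

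On regular trees the hypothesis is exactly the uniqueness condition, and the bound $1/\delta$ is attained. If $1-\delta$ is replaced by $1+\varepsilon$, approximation becomes NP-hard. For the hard-core model on graphs of maximum degree $\Delta$, we obtain correlation decay whenever all occupation probabilities are bounded below $1/\Delta$, however large the activities are. The proof uses neither a tree recursion nor a potential function. It finds a uniformly random proper 3-coloring inside three independent samples, and applies an inequality for its Kempe chains.

## 1 Introduction

### 1.1 Background

A two-state spin system is usually specified by two edge activities $\beta,\gamma$ and a vertex activity $\lambda$. It is *anti-ferromagnetic* when $\beta\gamma<1$. We use an equivalent form in which the parameters may vary from place to place (see Appendix A). Each vertex $v$ of a graph $G=(V,E)$ has an *activity* $\lambda_v>0$, and each edge $e$ has a *strength* $w_e\in(0,1]$, which corresponds to $1-\beta\gamma$. A configuration $x\in\{0,1\}^V$ has weight
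$$\prod_{v\in V}\lambda_v^{x_v}\prod_{uv\in E}(1-w_{uv})^{x_ux_v},\tag{1}$$
with $0^0=1$. The *partition function* is the sum of these weights, and normalizing them gives the *Gibbs distribution*. The hard-core model is the case $w\equiv1$. The anti-ferromagnetic Ising model with any fields is the case $w<1$.

For worst-case graphs of bounded degree, the complexity of approximating the partition function is governed by the infinite regular tree. Inside the uniqueness region of the tree there is a deterministic fully polynomial approximation scheme (FPTAS). This was proved by Weitz [26] for the hard-core model, by Sinclair, Srivastava and Thurley [21] for the Ising model, and in further generality by Li, Lu and Yin [19]. Outside that region the problem is NP-hard [16, 22, 23].

The algorithms rest on a surprising fact about the tree. An algorithm has to fix spins, so it needs correlations to decay under all boundary conditions, including those that come close to the vertex of interest. This is *strong spatial mixing*. The uniqueness condition, by contrast, concerns one measure with no spins fixed. The main theorem of [21] says that on the regular tree the second controls the first. It is proved by finding a change of variables under which the tree recursion contracts.

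To our knowledge, no statement of this kind is known for anti-ferromagnetic systems on general graphs. Existing criteria compare the parameters with a statistic of the graph, such as its maximum degree, connective constant or least eigenvalue. They do not look at what the measure actually does. Yet large activities need not cause strong correlations, because competition among neighboring vertices can keep the measure dilute. This raises a natural question. Is there a local property of the Gibbs measure itself that forces strong spatial mixing on every graph, and that reduces to uniqueness on the regular tree?

### 1.2 Contributions

We answer this question affirmatively. Let $\mu$ be a Gibbs measure on a finite or infinite graph. For adjacent vertices $v,u$, put
$$d(v,u)=\begin{cases}\max\{\mu(x_v=0,x_u=1),\ \mu(x_v=1,x_u=0)\}&\text{if }w_{uv}<1,\\ \mu(x_u=1)&\text{if }w_{uv}=1.\end{cases}$$
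The *load* of $v$ is
$$S_v(\mu)=\sum_{u\sim v}w_{uv}\,d(v,u).\tag{2}$$
For the hard-core model, this is the expected number of occupied neighbors of $v$.

For a finite set $U$ and a boundary condition $\tau$ outside $U$, let $\nu_U^\tau$ be the corresponding Gibbs distribution (Section 2.1).

**Theorem 1.1** *Consider any system of the form (1) on a graph with finite degrees, and let $\delta\in(0,1]$. Suppose that some Gibbs measure $\mu$ satisfies $S_v(\mu)\le1-\delta$ for all $v$. Then for every finite $U$, and all boundary conditions $\tau,\tau'$ that differ at a single vertex, $\nu_U^\tau$ and $\nu_U^{\tau'}$ can be coupled so that the expected number of disagreements, including that vertex, is at most $1/\delta$.*

The conclusion is known as *coupling independence*. The hypothesis resembles Dobrushin's condition [14], but it involves no worst case over boundary conditions. The conclusion nevertheless covers boundary conditions that are exponentially unlikely under $\mu$.

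**Corollary 1.2** *Suppose in addition that the degrees and the activities are bounded. Then strong spatial mixing holds, and $\mu$ is the only Gibbs measure.*

On the regular tree, the translation-invariant Markov chain Gibbs measure has load less than 1 exactly in the interior of the uniqueness region (Section 2.2). So Corollary 1.2 contains the tree theorems of [21] and [26]. On finite graphs we obtain algorithms.

**Corollary 1.3** *Fix $\Delta$, $\delta$, and parameters $\beta,\lambda>0$ and $\gamma\ge0$ with $\beta\gamma<1$. Consider the $n$-vertex graphs of maximum degree at most $\Delta$ whose Gibbs distribution has all loads at most $1-\delta$. On these graphs the partition function has an FPTAS, and Glauber dynamics mixes in $O(n\log n)$ steps.*

The constant 1 cannot be increased.

**Theorem 1.4** *For every $\varepsilon>0$ there are $\Delta$ and $\beta<1$ with the following properties. The zero-field Ising model with edge activity $\beta$ has all loads at most $1+\varepsilon$ on every finite $\Delta$-regular graph. Unless $\mathrm{NP}=\mathrm{RP}$, its partition function has no FPRAS on these graphs.*

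Thus the maximum load is a single intrinsic quantity, defined for all graphs and all anti-ferromagnetic parameters, and there is a computational threshold where it equals 1.

The hard-core model shows what is gained. Write $\alpha_v=\mu(x_v=1)$. On graphs of maximum degree $\Delta$, Theorem 1.1 applies as soon as every $\alpha_v$ is at most $(1-\delta)/\Delta$. The regular tree shows that $1/\Delta$ is optimal.

To deduce a statement about marginals from Weitz's theorem, one must keep all activities below the tree threshold $\lambda_c(\Delta)$. As the clique $K_{\Delta+1}$ shows, this is guaranteed only for marginals up to
$$\frac{\lambda_c(\Delta)}{1+(\Delta+1)\lambda_c(\Delta)}\sim\frac{e}{1+e}\cdot\frac1\Delta\approx\frac{0.73}{\Delta}.$$
Beyond this value, the activities can be arbitrarily large multiples of $\lambda_c(\Delta)$.

We can also remove the degree bound. Let $N[v]$ be the closed neighborhood of $v$.

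**Corollary 1.5** *Fix $\delta\in(0,1)$, and consider the hard-core model on arbitrary $n$-vertex graphs with arbitrary activities.*

1. *If $\sum_{u\in N[v]}\alpha_u\le1-\delta$ for all $v$, then Glauber dynamics has spectral gap at least $c/n$, where $c>0$ depends only on $\delta$.*
2. *Given targets $y_v>0$ with $\sum_{u\in N[v]}y_u\le1-\delta$ for all $v$, a randomized algorithm finds, with probability at least $3/4$, activities for which $|\alpha_v-y_v|\le\varepsilon$ for all $v$. It runs in time polynomial in $n$, $1/\varepsilon$ and $1/\min_v y_v$.*

Here is the idea behind Theorem 1.1. Take independent samples $X$ and $Y$ under the two boundary conditions. As in disagreement percolation, it suffices to bound the size of a cluster $K$ on which they differ. We add a third independent sample $Z$, drawn from $\mu$ with *no* boundary condition. At each vertex where the three samples do not all agree, exactly one of them is in the minority, and we use its name as a color.

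After suitable conditioning, these colors form a uniformly random proper 3-coloring, and $K$ is a Kempe chain. In Section 3 we prove that, on any graph, the expected size of a Kempe chain exceeds the expected number of edges leaving it by at most one. Since $Z$ is independent of $K$, those edges can be counted using the edge marginals of $\mu$. The result, proved in Section 4, is the inequality
$$\mathbb E|K|\le1+\mathbb E\sum_{v\in K}S_v(\mu).$$

**Remark:** The load condition is sufficient but not necessary on a given graph. For example, it fails on a large complete bipartite graph slightly below $\lambda_c(\Delta)$. Such instances are reached by applying our theorem to the tree and then using Weitz's reduction. We do not settle the boundary case of load exactly 1, and our FPTAS requires bounded degrees.

### 1.3 Related work

The closest earlier results are the tree theorems of [19, 21, 26]. Parameter conditions that go beyond the maximum degree use the connective constant [20] or the least eigenvalue of the adjacency matrix [5]. Spectral independence [1] gives optimal mixing in the uniqueness region [8, 11], and polynomial mixing is known at the hard-core and Ising thresholds [6]. Yin and Zhang [28] recently removed the degree from the exponent of the deterministic running time for these two models (in zero field, for Ising). All of these results place their hypotheses on the parameters.

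Two earlier theorems are closer to ours in spirit. Ding, Song and Sun [13] showed that the zero-field ferromagnetic Ising measure controls boundary influences under arbitrary fields. Kahn and Kayll [18] derived correlation decay for random matchings from a condition on their marginals. Both results depend on the special structure of those models.

The value $0.73/\Delta$ above is the threshold found by Davies and Perkins [12] for counting independent sets of a prescribed *average* density. Our results show that a density bound at every vertex has a larger threshold.

Our proof borrows several standard tools. Disagreement percolation is due to van den Berg [2] and van den Berg and Steif [3], and two-copy clusters with random bonds appear in Chayes, Machta and Redner [4]. We use the Edwards–Sokal coupling [15], in the anti-ferromagnetic form of Wang, Swendsen and Kotecký [25]. Coupling independence was introduced by Chen and Zhang [9], and its consequence for deterministic counting is due to Chen, Feng, Guo, Zhang and Zou [7]. Yang [27] studies colorings through hard-core models hidden inside them. Our argument goes in the opposite direction.

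## 2 Preliminaries

### 2.1 Notation

The graph $G$ is simple and has finite degrees. For a finite $U\subseteq V$, let $E(U)$ be the set of edges with at least one end in $U$. For $\tau\in\{0,1\}^{V\setminus U}$, let $\nu_U^\tau$ be the distribution on configurations that agree with $\tau$ outside $U$, given by
$$\nu_U^\tau(x)\propto\prod_{v\in U}\lambda_v^{x_v}\prod_{uv\in E(U)}(1-w_{uv})^{x_ux_v}.$$
This is well defined for every $\tau$, since the configuration that vanishes on $U$ has positive weight. A *Gibbs measure* is a measure whose conditional law on each finite $U$, given the configuration $\tau$ outside $U$, is $\nu_U^\tau$.

**Definition 2.1 (Coupling independence).** *A system is $C$-coupling independent if the conclusion of Theorem 1.1 holds with $C$ in place of $1/\delta$.*

**Definition 2.2 (Strong spatial mixing).** *A system has strong spatial mixing if there are $A,\kappa>0$ such that*
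$$|\nu_U^\tau(x_v=1)-\nu_U^{\tau'}(x_v=1)|\le Ae^{-\kappa R}$$
*whenever $U$ is finite, $v\in U$, and $\tau,\tau'$ differ only at distance at least $R$ from $v$.*

### 2.2 The regular tree

Consider the $\Delta$-regular tree with common activity $\lambda$ and strength $w$. The tree recursion for the odds of occupation is
$$t\mapsto\lambda\left(\frac{1+(1-w)t}{1+t}\right)^{\Delta-1}.$$
It has a unique positive fixed point $t$. Its derivative there is $-(\Delta-1)\theta$, where
$$\theta=\frac{wt}{(1+t)(1+(1-w)t)}.$$
The interior of the uniqueness region is described by $(\Delta-1)\theta<1$. This is condition (6) of [21].

The fixed point defines a Gibbs measure $\mu$, a Markov chain on the tree. On each edge, the values $00,01,10,11$ have probabilities proportional to $1,\ t,\ t,\ (1-w)t^2$. Every vertex therefore has load
$$S=\frac{\Delta wt}{1+2t+(1-w)t^2}=\frac{\Delta\theta}{1+\theta}.$$
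Hence $S<1$ if and only if $(\Delta-1)\theta<1$.

Under $\mu$, the influence of a vertex on another at distance $\ell$ has magnitude $\theta^\ell$. When $S<1$, the total influence of a vertex, including that on itself, is
$$1+\frac{\Delta\theta}{1-(\Delta-1)\theta}=\frac1{1-S}.$$
So the bound in Theorem 1.1 is attained in the limit as $U$ exhausts the tree.

### 2.3 Known consequences of coupling independence

The *total influence* of $v$ in a distribution $\nu$ is
$$\sum_{u\ne v}|\nu(x_u=1\mid x_v=1)-\nu(x_u=1\mid x_v=0)|.$$
In a $C$-coupling independent system it is at most $C$ under every boundary condition. We use the following results.

**Theorem 2.3 ([7, 11])** *Fix $\Delta$, $C$, $\beta>0$, $\gamma\ge0$ and $\lambda>0$. On the finite graphs of maximum degree at most $\Delta$ for which the system is $C$-coupling independent, there is an FPTAS for the partition function, and Glauber dynamics mixes in $O(n\log n)$ steps.*

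The FPTAS is from [7] and the mixing bound is from [11]. Their remaining hypotheses, such as permissiveness and a lower bound on nonzero marginals, hold automatically for these fixed parameters.

**Theorem 2.4 ([8])** *Suppose that on a finite graph all total influences are at most $C$, under every pinning and after every decrease of the activities. Let $\vartheta\in(0,1)$. Let $g$ be the least spectral gap of Glauber dynamics, over all pinnings, for the system with activities $\vartheta\lambda_v$. Then Glauber dynamics for the original system has spectral gap at least $c(C,\vartheta)\,g$, where $c(C,\vartheta)>0$ depends only on $C$ and $\vartheta$.*

## 3 Kempe chains in random 3-colorings

This section proves the combinatorial inequality behind Theorem 1.1. It makes no assumption on degrees or girth.

Let $H$ be a finite loopless multigraph with a root $\rho$, and let $P\subseteq V(H)\setminus\{\rho\}$. Let $\chi$ be uniformly distributed over the proper colorings of $H$ with colors $a,b,c$ in which $\rho$ has color $a$ and all of $P$ has color $c$. We assume that such a coloring exists. Let $C$ be the component of $\rho$ in the subgraph induced by colors $a$ and $b$. Let $\partial C$ be the set of edges with exactly one end in $C$.

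**Theorem 3.1** $\ \mathbb E|C|\le1+\mathbb E|\partial C|$.

Let $B$ be the set of outer ends of the edges in $\partial C$. Every vertex of $B$ has color $c$. For $s\in\{a,b\}$, let $\bar s$ be the other of these two colors. We use two kinds of components.

- An *$s$-chain* is a component of the subgraph of $H$ induced by colors $s$ and $c$. Let $N_s$ be the number of $s$-chains that meet $C\cup B$.
- An *$s$-piece* is a component of the subgraph of $H-C$ induced by colors $s$ and $c$ that meets $B$. Let $M_s$ be the number of $s$-pieces.

An $a$-chain and a $b$-chain are counted as different objects even if they have the same vertex set, and likewise for pieces.

**Lemma 3.2** *For every coloring, $|C|\le|\partial C|+(N_a+N_b)-(M_a+M_b)$.*

*Proof.* Let $C_s$ be the set of vertices of $C$ with color $s$. Form a multigraph whose nodes are the vertices of $C_s$ and the $s$-pieces, with one edge for each edge of $H$ between $C_s$ and $B$. Its components correspond exactly to the $s$-chains that meet $C\cup B$. A multigraph has at least as many components as it has nodes minus edges, so
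$$N_s\ge|C_s|+M_s-e(C_s,B).$$
Now add the inequalities for $s=a$ and $s=b$. ∎

It remains to compare the expected numbers of chains and pieces. Fix orderings of the vertices and edges, and explore $C$ by breadth-first search from $\rho$. When a vertex $p\in C$ is processed, we go through all its edges in order and look at the color of each other end $y$. We call each such step a *probe* $(p,y)$. Each probe is determined by the colors seen in the preceding ones.

If $p$ has color $\bar s$, then $y$ has color $s$ or $c$. In that case we say that the probe *touches* the $s$-chain containing $y$.

**Lemma 3.3** *Let $J$ be an $s$-chain that meets $C\cup B$ and does not contain $\rho$. Then some probe touches $J$. Moreover, no probe before the first such probe looks at a vertex of $J$.*

*Proof.* If $J$ contains a vertex of $C$, that vertex has color $s$ and is not $\rho$. It was therefore discovered by a probe from a vertex of color $\bar s$, and this probe touches $J$. Otherwise $J$ contains a vertex of $B$ whose neighbors in $C$ all have color $\bar s$, and a probe from such a neighbor touches $J$.

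For the second claim, consider any probe $(p,y)$ with $y\in J$. If $p$ has color $\bar s$, this probe touches $J$. If $p$ has color $s$, then $p\in J$, so $p\ne\rho$. The earlier probe that discovered $p$ then touches $J$. ∎

Call a chain *free* if it meets $C\cup B$ and contains neither $\rho$ nor a vertex of $P$. A free $s$-chain is *accepted* if the first probe touching it sees color $s$, and *rejected* if that probe sees color $c$.

**Lemma 3.4** *The expected numbers of accepted and rejected chains are equal.*

*Proof.* Fix $k$. Consider the colorings in which the $k$th probe is the first to touch some free $s$-chain $J$, for $s=a$ or $s=b$. Exchange the colors $s$ and $c$ on $J$. The new coloring is proper, respects the prescribed colors, and still has $J$ as an $s$-chain.

By Lemma 3.3, the first $k-1$ probes see the same colors as before, and none of them looks at $J$. So the $k$th probe is unchanged and is still the first to touch $J$, but it now sees the other color. The exchange is therefore an involution that swaps acceptance and rejection at step $k$. Sum over $k$. ∎

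*Proof of Theorem 3.1.* Say that a piece is *opened from* $s'\in\{a,b\}$ if the first probe that looks at one of its vertices comes from a vertex of color $s'$. Every piece meets $B$, so it is opened from exactly one color. Let $m(s,s')$ be the number of $s$-pieces that avoid $P$ and are opened from $s'$.

Let $J$ be a rejected $s$-chain, first touched by the probe $(p,y)$. Then $y\in B$. The $s$-piece containing $y$ lies inside $J$, so it avoids $P$. By Lemma 3.3 it is opened by this very probe, and hence from $\bar s$. Different $s$-chains give different $s$-pieces. Thus there are at most $m(a,b)+m(b,a)$ rejected chains, and Lemma 3.4 gives
$$\mathbb E[\text{number of free chains}]\le2\,\mathbb E[m(a,b)+m(b,a)].\tag{3}$$

Now exchange the colors $a$ and $b$ everywhere *outside* $C$. This is an involution on the set of allowed colorings. It fixes $C$, $B$, their colors, and hence the whole sequence of probes. It turns $a$-pieces into $b$-pieces and conversely. Therefore
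$$\mathbb E\,m(a,b)=\mathbb E\,m(b,b)\qquad\text{and}\qquad\mathbb E\,m(b,a)=\mathbb E\,m(a,a).$$
So the right side of (3) equals the expected total number of pieces that avoid $P$.

Finally, consider a chain that meets $C\cup B$ and is not free. Either it is the $a$-chain of $\rho$, or it contains a vertex of $P$. In the second case it contains a piece of the same type that meets $P$, and different chains give different pieces. Adding these contributions to (3) yields
$$\mathbb E[N_a+N_b]\le1+\mathbb E[M_a+M_b].$$
Lemma 3.2 completes the proof. ∎

## 4 Coupling independence on general graphs

We now prove Theorem 1.1 and then derive its algorithmic consequences. Fix a finite set $U$ and boundary conditions $\tau,\tau'$ that differ only at $r\notin U$, with $\tau_r=1$ and $\tau'_r=0$. Take independently
$$X\sim\nu_U^\tau,\qquad Y\sim\nu_U^{\tau'},\qquad Z\sim\mu,\qquad\omega_e\sim\mathrm{Bernoulli}(w_e)\quad(e\in E(U)).$$

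Let $D=\{v:X_v\ne Y_v\}$, so that $r\in D\subseteq U\cup\{r\}$. Let $F$ be the set of edges $uv$ inside $D$ with $X_u\ne X_v$ and $\omega_{uv}=1$. Let $K$ be the component of $r$ in the graph $(D,F)$. Note that $K$ is determined by $X$, $Y$ and the values of $\omega$ on edges inside $D$.

For an edge $uv$ inside $D$, the exponent $X_uX_v+Y_uY_v$ equals 1 if $X_u=X_v$ and 0 otherwise. The factors belonging to vertices and to all other edges depend only on $D$ and on the common values of $X$ and $Y$ outside $D$. Given that information, the probability of $(X,Y,F)$ is therefore proportional to
$$\prod_{uv\in F}w_{uv}\mathbf 1\{X_u\ne X_v\}\prod_{e\subseteq D,\ e\notin F}(1-w_e).\tag{4}$$
In particular, exchanging $X$ and $Y$ on any components of $(D,F)$ other than $K$ preserves this probability.

**Lemma 4.1** *There is a coupling of $\nu_U^\tau$ and $\nu_U^{\tau'}$ whose set of disagreements is $K$.*

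*Proof.* Exchanging $X$ and $Y$ on $D\setminus K$ is a measure-preserving involution. It replaces $Y$ by the configuration $Y^*$ that equals $Y$ on $K$ and $X$ elsewhere. So $Y^*$ has the law of $Y$, and $(X,Y^*)$ is the required coupling. ∎

**Lemma 4.2** *For each $e=uv\in E(U)$,*
$$\Pr[e\in F,\ e\subseteq K]\le\frac{w_e}2\,\mathbb E\big[\mathbf 1\{e\subseteq D\}\,(\mathbf 1\{u\in K\}+\mathbf 1\{v\in K\})\big].$$

*Proof.* Let $p$ be the probability on the left. Let $\mathcal A$ be the event that $e\subseteq D$, $e\notin F$, and at least one end of $e$ lies in $K$. By (4), removing $e$ from $F$ shows that
$$\Pr[\mathcal A,\ X_u\ne X_v]=\frac{1-w_e}{w_e}\,p.$$

Consider a configuration in this last event. If both ends of $e$ lie in $K$, it contributes 2 to the expression inside the expectation. If only one end does, it contributes 1. In that case, exchanging $X$ and $Y$ on the component of the other end pairs it with an equally likely configuration in $\mathcal A$ that has $X_u=X_v$ and also contributes 1.

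Adding the contribution $2p$ from the case $e\in F$, the expectation is at least
$$2p+2\,\frac{1-w_e}{w_e}\,p=\frac{2p}{w_e}.\qquad∎$$

We now bring in the third sample. Let $I$ be the number of edges $uv\in F$ inside $K$ with $Z_u\ne Z_v$. Let $O$ be the number of edges $vu\in E(U)$ such that
$$v\in K,\qquad u\notin D,\qquad\omega_{vu}=1,\qquad Z_v=X_u\ne Z_u.$$

**Lemma 4.3** $\ \mathbb E|K|\le1+\mathbb E\,I+\mathbb E\,O$.

*Proof.* Write $\xi_v=(X_v,Y_v,Z_v)$, and call $n_v=X_v+Y_v+Z_v$ the *level* of $v$. Condition on $Z$ outside $U$. Since $\mu$ is a Gibbs measure, the law of $\xi$ on $U$ is proportional to
$$\prod_{v\in U}\lambda_v^{n_v}\prod_{uv\in E(U)}(1-w_{uv})^{\langle\xi_u,\xi_v\rangle}.$$

Condition also on all levels. Call $v$ *active* if $n_v\in\{1,2\}$. At an active vertex, exactly one of the three samples differs from the other two. Give $v$ color $a$, $b$ or $c$ according to whether that sample is $X$, $Y$ or $Z$. The levels and colors determine $\xi$, and $D$ is exactly the set of vertices colored $a$ or $b$. Outside $U$ the colors are fixed: $r$ has color $a$ or $b$, and every other active vertex has color $c$.

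If $u$ or $v$ is inactive, then $\langle\xi_u,\xi_v\rangle$ is determined by the levels. Otherwise it takes the following values.

| Levels of $u$ and $v$ | Equal colors | Different colors |
|---|---|---|
| $1,1$ | $1$ | $0$ |
| $2,2$ | $2$ | $1$ |
| $1,2$ | $0$ | $1$ |

Call an edge of $E(U)$ with two active ends *satisfied* if the smaller value in its row is attained. Thus an edge between equal levels is satisfied when the colors differ, and an edge between unequal levels is satisfied when they agree. Up to a constant, a coloring has weight $\prod(1-w_e)$ over its unsatisfied edges.

Call an edge *open* if it is satisfied and $\omega_e=1$. Jointly with the coloring, an open edge has weight $w_e$. Every other edge of $E(U)$ with two active ends has weight $1-w_e$, whatever the colors. Hence, if we condition further on the set of open edges, the coloring is uniform among those that satisfy all open edges and agree with the fixed colors.

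Take the graph formed by the open edges, their ends, and $r$. Contract the edges between unequal levels, and call the resulting multigraph $H$. Let $\rho$ be the class of $r$. Let $P$ be the set of classes containing a vertex outside $U\cup\{r\}$. The coloring is now a uniformly random proper 3-coloring of $H$ in which $P$ has color $c$ and $\rho$ has a fixed color in $\{a,b\}$. So Theorem 3.1 applies, with the names $a$ and $b$ interchanged if necessary. It remains to identify $C$ and $\partial C$.

For $u,v\in D$ we have $n_u=1+Z_u$, $n_v=1+Z_v$, and
$$\langle\xi_u,\xi_v\rangle=Z_uZ_v+\mathbf 1\{X_u=X_v\}.$$
So an edge inside $D$ is open exactly when it belongs to $F$, and it is then contracted exactly when $Z_u\ne Z_v$. It follows that $C$ is obtained from $K$ by contracting $I$ edges, and therefore
$$|K|\le|C|+I.$$

An edge of $\partial C$ is an open edge from some $v\in K$ to a vertex $u$ of color $c$ at the same level. Color $c$ means $X_u=Y_u\ne Z_u$, in which case $n_u=1+X_u$. Equality of levels then means $Z_v=X_u$. Such an edge is automatically satisfied, so it is open exactly when $\omega_{vu}=1$. Hence $|\partial C|=O$.

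Apply Theorem 3.1 and average over everything on which we conditioned. ∎

*Proof of Theorem 1.1.* Condition on $X$, $Y$ and the values of $\omega$ inside $D$. This determines $K$, and it is independent of $Z$ and of the remaining values of $\omega$.

An edge $vu\in E(U)$ with $v\in K$ and $u\notin D$ is counted in $O$ with conditional probability
$$w_{uv}\,\mu(x_v=j,\ x_u=1-j),\qquad\text{where }j=X_u.$$
This is at most $w_{uv}\,d(v,u)$. For $w_{uv}<1$ this is the definition of $d$. For $w_{uv}=1$, the vertex $v$ is occupied in $X$ or in $Y$, which forces $j=0$. Thus
$$\mathbb E\,O\le\mathbb E\sum_{v\in K}\ \sum_{u\sim v,\ u\notin D}w_{uv}\,d(v,u).\tag{5}$$

Next, by independence,
$$\mathbb E\,I=\sum_{e=uv\in E(U)}\mu(x_u\ne x_v)\,\Pr[e\in F,\ e\subseteq K].$$
We claim that the term for $e=uv$ is at most
$$w_e\,\mathbb E\big[\mathbf 1\{e\subseteq D\}\big(d(v,u)\mathbf 1\{v\in K\}+d(u,v)\mathbf 1\{u\in K\}\big)\big].$$
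If $w_e<1$, this follows from Lemma 4.2, because $\mu(x_u\ne x_v)\le2d(v,u)=2d(u,v)$. If $w_e=1$, then $e\subseteq D$ implies $e\in F$, so either both ends lie in $K$ or neither does. The claim then follows from $\mu(x_u\ne x_v)=d(v,u)+d(u,v)$. Summing over edges gives
$$\mathbb E\,I\le\mathbb E\sum_{v\in K}\ \sum_{u\sim v,\ u\in D}w_{uv}\,d(v,u).\tag{6}$$

By (5), (6) and Lemma 4.3,
$$\mathbb E|K|\le1+\mathbb E\sum_{v\in K}S_v(\mu)\le1+(1-\delta)\,\mathbb E|K|.$$
Since $K\subseteq U\cup\{r\}$ is finite, $\mathbb E|K|\le1/\delta$. Lemma 4.1 supplies the coupling. ∎

Corollary 1.2 follows by arguments that we give in Appendix B. Theorem 1.4 is proved in Appendix C.

*Proof of Corollary 1.3.* By Appendix A, the system has the form (1). By Theorem 1.1 it is $(1/\delta)$-coupling independent, so Theorem 2.3 applies. ∎

*Proof of Corollary 1.5.* We first check the hypothesis of Theorem 2.4. Let $0<\lambda'_v\le\lambda_v$. Replace each vertex $v$ by two adjacent copies with activities $\lambda'_v$ and $\lambda_v-\lambda'_v$, omitting the second if its activity is zero. Join all copies of adjacent vertices.

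In the new hard-core model, the marginals of the copies of $v$ sum to $\alpha_v$. So each copy of $v$ has load at most $\sum_{u\in N[v]}\alpha_u\le1-\delta$. Pinning all second copies to 0 gives the model on $G$ with activities $\lambda'$. By Theorem 1.1, this model is $(1/\delta)$-coupling independent.

Next, a union bound gives
$$\alpha_v=\lambda_v\,\mu(N[v]\text{ is unoccupied})\ge\delta\lambda_v.\tag{7}$$
Hence $\sum_{u\sim v}\lambda_u\le1/\delta$. With $\vartheta=\delta/2$, the activities $\vartheta\lambda_u$ sum to at most $1/2$ over every neighborhood. Path coupling then gives spectral gap at least $1/(2n)$ under every pinning. Theorem 2.4 proves part 1. Part 2 follows by path following, as shown in Appendix D. ∎

# Appendix

## A Translation between descriptions of the model

In the notation of [21], a configuration has weight $\lambda^m\beta^{n_+}\gamma^{n_-}$. Here $m$ counts the $-$ spins, and $n_\pm$ counts the edges with both ends $\pm$. Assume $\beta>0$, and set $x_v=1$ when $v$ has spin $-$. Since
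$$n_+=|E|-\sum_v\deg(v)\,x_v+n_-,$$
the weight equals $\beta^{|E|}$ times (1), with
$$\lambda_v=\lambda\beta^{-\deg(v)},\qquad w_e=1-\beta\gamma.$$

The $d$-ary tree considered in [21] is obtained from the $(d+1)$-regular tree by fixing one neighbor of the root to 0. The only difference is a constant factor in the activity of the root, which does not affect strong spatial mixing.

## B From coupling independence to strong spatial mixing

We prove Corollary 1.2. Let $\Delta$ bound the degrees and let $\Lambda$ bound the activities. The first step follows [7], and the second uses a random ordering as in [10].

**Decay of disagreements.** For $U,\tau,\tau',r$ as in Section 4, consider the least expected number of disagreements at distance at least $R$ from $r$, over all couplings. Let $m(R)$ be the supremum of this quantity over all such instances. Theorem 1.1 gives $m(R)\le1/\delta$.

Put $\ell=\lceil2/\delta\rceil$, and let $R>\ell$. For the coupling in Theorem 1.1, there is some $j\in\{1,\dots,\ell\}$ at which the expected number of disagreements at distance exactly $j$ is at most $1/2$. Use this coupling within distance $j$ of $r$. On the rest of $U$, the two conditional laws depend differently only on the disagreements at distance exactly $j$. Change those vertices one at a time and compose the resulting couplings. This gives $m(R)\le\frac12m(R-\ell)$, so
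$$m(R)\le\delta^{-1}2^{-\lfloor(R-1)/\ell\rfloor}\qquad(R\ge1).\tag{8}$$

**Changing many boundary spins.** Fix $v$ and $R\ge2$. By conditioning on the vertices of $U$ at distance at least $R$ from $v$, we may assume that $U$ lies within distance $R-1$ of $v$. It then suffices to bound the change in the marginal at $v$ when all the 1's at distance exactly $R$ are turned into 0's. There are at most $\Delta^R$ of them. Turn them into 0's in uniformly random order, and let $\nu_k$ be the distribution after $k$ steps.

If $u$ is changed at step $k$, then $\nu_{k-1}$ is $\nu_k$ reweighted by
$$g_u(x)=\prod_{y\in U,\ y\sim u}(1-w_{uy})^{x_y}\in[0,1].$$
This function has $\nu_k$-mean at least $(1+\Lambda)^{-\Delta}$. So the marginal at $v$ changes by at most $(1+\Lambda)^\Delta|\mathrm{Cov}_{\nu_k}(x_v,g_u)|$.

The covariances vanish if $x_v$ is constant under $\nu_k$. Otherwise, couple the two conditional laws given $x_v$ using (8). Each covariance is at most the probability of a disagreement among the neighbors of $u$ in $U$, all of which are at distance $R-1$ from $v$. The covariances therefore sum, over all $u$, to at most $\Delta\,m(R-1)$.

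Given the set of the first $k$ changed vertices, the last one is uniform in that set. Summing over $k$, the total change is at most
$$(1+\Lambda)^\Delta\,\Delta\,m(R-1)\sum_{k\le\Delta^R}\frac1k\ \le\ (1+\Lambda)^\Delta\,\Delta\,(1+R\ln\Delta)\,m(R-1).$$
By (8), this is exponentially small in $R$, which proves strong spatial mixing.

Applying this bound successively to the vertices of a finite set shows that their joint law is asymptotically independent of a distant boundary condition. Hence the Gibbs measure is unique. ∎

## C Proof of Theorem 1.4

Let $\beta=1-2(1+\eta)/\Delta$, with $\eta>0$ small and $\Delta$ large. Then $\beta<(\Delta-2)/\Delta$, so the zero-field anti-ferromagnetic Ising model is in the non-uniqueness region of the $\Delta$-regular tree. Sly and Sun [23] proved that, unless $\mathrm{NP}=\mathrm{RP}$, there is then no FPRAS for its partition function on $\Delta$-regular graphs. It remains to bound the loads.

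Use spins $\sigma_v=\pm1$, and write $\beta=e^{-2J}$. We have $w=1-\beta^2\le4(1+\eta)/\Delta$. By spin-flip symmetry,
$$d(v,u)=\tfrac14\big(1-\mathbb E[\sigma_u\sigma_v]\big).$$
By Ginibre's comparison inequality [17], $|\mathbb E[\sigma_u\sigma_v]|$ is at most the corresponding correlation in the ferromagnet with coupling $J$. That correlation equals $\langle\sigma_v\rangle$, where $\langle\cdot\rangle$ denotes the ferromagnet conditioned on $\sigma_u=1$. Put $M=\max_{y\ne u}\langle\sigma_y\rangle$. We show that $M$ is small by the mean-field argument of Thompson [24].

Fix $y\ne u$. Remove the edges at $y$ and restore them one at a time. Just before the edge $yz$ is restored, let $p$ and $q$ be the means of $\sigma_y$ and $\sigma_z$. By Griffiths' inequalities, the mean of $\sigma_y\sigma_z$ is at least $pq$, and $0\le q\le\langle\sigma_z\rangle$. With $t=\tanh J$, the new mean of $\sigma_y$ is therefore at most
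$$\frac{p+tq}{1+tpq}=\tanh\big(\operatorname{artanh}p+\operatorname{artanh}(tq)\big)\le\tanh\big(\operatorname{artanh}p+J\langle\sigma_z\rangle\big).$$
It follows that $M\le\tanh\big(J(\Delta M+1)\big)$.

As $\eta\to0$ and $\Delta\to\infty$, we have $J\Delta\to1$ and $J\to0$. Since $\tanh M<M$ for $M>0$, this forces $M\to0$, uniformly in the graph and in $u$. Every load is at most $(1+\eta)(1+\sup M)$, which is at most $1+\varepsilon$ for suitable $\eta$ and $\Delta$. ∎

## D Prescribing the marginals

We prove part 2 of Corollary 1.5. Write $\lambda_v=e^{h_v}$, and let $\alpha(h)$ be the vector of marginals. Its Jacobian is the covariance matrix $\Sigma(h)$, and $0\preceq\Sigma(h)\preceq n\,\mathrm{Id}$. All norms below are Euclidean. Put
$$y_*=\min_vy_v,\qquad t_0=\frac{\delta y_*}{6n},\qquad\eta=\frac{t_0y_*}6,\qquad\kappa=\frac{t_0y_*\delta}{6n},\qquad\zeta=\frac{\kappa\eta}{2n}.$$

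Suppose that $\|\alpha(h)-ty\|\le3\eta$ for some $t\in[t_0,1]$. Then all marginals are at least $t_0y_*/2$, and they sum to at most $1-\delta/2$ over each closed neighborhood. By (7), all activities are at most $2/\delta$. By part 1, we can estimate $\alpha(h)$ to any inverse polynomial accuracy in polynomial time, with high probability.

Moreover, for any vector $\phi$, conditioning on all spins except the one at $v$ gives
$$\mathrm{Var}(\phi\cdot x)\ge\phi_v^2\,\frac{\alpha_v}{1+\lambda_v}.$$
Choosing $v$ to maximize $|\phi_v|$ shows that $\Sigma(h)\succeq\kappa\,\mathrm{Id}$.

The algorithm maintains $\|\alpha(h)-ty\|\le\eta$. It starts with $t=t_0$ and $\lambda=t_0y$. This satisfies the invariant, because
$$0\le\lambda_v-\alpha_v\le\lambda_v\sum_{u\in N[v]}\lambda_u\le t_0^2\qquad\text{and}\qquad t_0^2\sqrt n\le\eta.$$

At each step, compute an estimate $\hat\alpha$ with $\|\hat\alpha-\alpha(h)\|\le\zeta$, and set
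$$h'=h-\frac{\hat\alpha-ty}{n}.$$
Along the segment from $h$ to $h'$, the marginals move by at most $2\eta$, so the bounds above hold throughout. If $\bar\Sigma$ is the average of $\Sigma$ along this segment, then
$$\alpha(h')-ty=\Big(\mathrm{Id}-\frac{\bar\Sigma}n\Big)\big(\alpha(h)-ty\big)-\frac{\bar\Sigma}n\big(\hat\alpha-\alpha(h)\big).$$
The norm of this vector is at most $(1-\kappa/n)\eta+\zeta=\eta-\zeta$. We may therefore increase $t$ by $\zeta/\|y\|$, stopping at 1, and keep the invariant.

After polynomially many steps we reach $t=1$. We then continue with $t=1$ and estimation error at most $\kappa\min\{\varepsilon,\eta\}/(2n)$. The same contraction brings $\|\alpha(h)-y\|$ below $\varepsilon$ in polynomially many further steps. A union bound over the estimates completes the proof. ∎
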